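\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{defn}{Definition}[section]
  \newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
  \newtheorem{example}{Example}[section]
\theoremstyle{remark}
  \newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\on}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ot}{\otimes}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\quarter}{\tfrac{1}{4}}

\title{Quantization of quasi-Poisson Lie groups without the double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \v Severa and Valach that $\g$-quasi-Poisson Lie groups and Lie $\g$-quasi-bialgebras can be quantized to Hopf algebras in Drinfeld's braided category. The operator to which we apply the associator is read off from the bracket of two partial products in the group. Its infinitesimal braid relation follows from the Jacobi identity, so no double has to be constructed.
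\end{abstract}
\maketitle

\section{Introduction}

Quasi-Poisson Lie groups, defined by \v Severa and Valach \cite{SV}, are the groups in the quasi-Poisson geometry of Alekseev, Kosmann-Schwarzbach and Meinrenken \cite{AKM}. The main theorem of \cite{SV} deforms such a group, or the enveloping algebra of a Lie $\g$-quasi-bialgebra, to a Hopf algebra in the braided category that Drinfeld \cite{D} attached to $\g$ and to an associator. For $\g=0$ it contains the quantization of Lie bialgebras of Etingof and Kazhdan \cite{EK}.

The proof in \cite{SV} linearizes the group $H$, builds a Manin quadruple $\mathfrak d=\h\oplus\g\oplus\h^*$, lets $\mathfrak d$ act on $H$, and identifies the bracket of $H$ with one obtained by coisotropic reduction. It then applies \v Severa's construction of Hopf algebras from colax functors \cite{S}, together with results of Li-Bland and \v Severa \cite{LBS}. Pulmann and \v Severa \cite{PS} later quantized Poisson Hopf algebras in arbitrary infinitesimally braided categories, by first describing Hopf algebras and Poisson Hopf algebras in terms of their nerves. For a Poisson Hopf algebra the modules over the double can be replaced by dimodules (see \cite{KKMP}).

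In this note we show that the group and its bracket are enough. Give $H\times H$ the fusion bracket and put
$$r(f\ot g)(u_1,u_1u_2):=\{f(u_1),g(u_1u_2)\},\qquad T:=-(r_{12}+r_{21}).$$
The quasi-Jacobi identity for $f(u_1)$, $g(u_1u_2)$, $h(u_1u_2u_3)$ is a Yang--Baxter equation for $r$, and symmetrizing it gives the infinitesimal braid relation for $T$. The other properties of $T$ needed for the quantization are equally direct. This replaces the double and its representations, the reduction, and the passage from the group to its Lie algebra and back. One argument covers both halves of the theorem. It does not require $H$ to be connected, $\h$ to be finite-dimensional, or the invariant tensor on $\g$ to be non-degenerate.

The simplification lies in the construction of $T$. Our last step, from $T$ to a Hopf algebra, follows \v Severa \cite{S}: the formulas are his, written for functions, and we verify the axioms directly. That the symmetric part of an $r$-matrix satisfies the infinitesimal braid relation is known (see \cite[\S4.3]{BEER}), and $r$-matrix brackets between partial products are familiar from exchange algebras \cite{B}. We use without proof only Drinfeld's construction, which is needed to state the theorem, and the elementary properties of tensor products of algebras in a braided category.

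\section{Quasi-Poisson spaces}

Let $K$ be a field of characteristic $0$, $\g$ a Lie algebra over $K$, and $t=e_i\ot e^i\in(S^2\g)^\g$ (repeated indices are summed). By the invariance of $t$, the tensor
$$\phi:=\quarter\,e_i\ot e_j\ot[e^i,e^j]\in\g^{\ot3}$$
is totally skew. We write $a\wedge b=a\ot b-b\ot a$.

To treat Lie groups and enveloping algebras together, we allow a \emph{space} $M$ to be of either of two kinds.
\begin{itemize}
\item A smooth manifold, with $K=\R$ and $\cO(M)=C^\infty(M)$. An \emph{operator} $\cO(N)\to\cO(M)$ is a finite sum of differential operators along smooth maps $M\to N$.
\item A cocommutative coalgebra, with $\cO(M)$ the dual algebra. Maps of spaces are coalgebra maps, the Cartesian product is the tensor product, and an \emph{operator} is the transpose of an arbitrary linear map.
\end{itemize}
In both cases $\cO(M)\ot\cO(N)$ will stand for $\cO(M\times N)$. Operators can be composed and tensored, and an operator on $\cO(M\times N)$ is determined by its values on the functions $f\ot g$. An expression such as $f(x^{-1}y)$ denotes a pull-back along a map of spaces, so it makes sense for both kinds.

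A \emph{$\g$-space} is a space $M$ with an action $\rho$ of $\g$ on $\cO(M)$ by operators which are derivations; we abbreviate $\rho(e)f$ to $ef$. A \emph{bracket} on $M$ is an operator $\{\,,\}:\cO(M)\ot\cO(M)\to\cO(M)$ which is skew, $\g$-invariant, and a derivation in each argument.

\begin{defn}[\cite{AKM}]
A $\g$-space $M$ with a bracket is \emph{$\g$-quasi-Poisson} if
\begin{multline*}
E_M(f,g,h):=\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}\\
-\quarter(e_if)(e_jg)([e^i,e^j]h)
\end{multline*}
vanishes identically.\footnote{This is the condition $[\pi,\pi]/2=\rho(\phi)$. The arXiv version of \cite{SV} displays the cyclic sum with the opposite sign. The sign used here, as in \cite{P}, is the one preserved by fusion when $\rho$ is a Lie algebra morphism.} A map is \emph{quasi-Poisson} if it is equivariant and preserves the brackets. The \emph{fusion product} $M\circledast N$ of two $\g$-spaces with brackets is $M\times N$, with the action $\rho_1+\rho_2$ and the bracket
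\begin{equation}\label{fusion}
\begin{split}
\{F,G\}={}&\{F,G\}_1+\{F,G\}_2\\
&-\half\bigl(\rho_1(e_i)F\cdot\rho_2(e^i)G-\rho_2(e^i)F\cdot\rho_1(e_i)G\bigr).
\end{split}
\end{equation}
\end{defn}

Fusion is associative, and a product of quasi-Poisson maps is quasi-Poisson. It is shown in \cite{AKM} that fusion preserves the condition $E=0$. We need this calculation in the following form.

\begin{prop}\label{prop:fusion}
For arbitrary brackets on $M$ and $N$ we have $E_{M\circledast N}=E_M+E_N$.
\end{prop}
\begin{proof}
Both sides are skew and are derivations in each argument, so we may assume that each of $f,g,h$ depends on one factor only. If it is the same factor there is nothing to prove. Otherwise let $f,g$ live on one factor and $h$ on the other. Then $\{g,h\}=\frac s2(e_ig)(e^ih)$, where the sign $s=\pm1$ depends only on the order of the factors, and
\begin{align*}
\{f,\{g,h\}\}&=\tfrac s2\{f,e_ig\}\,e^ih+\quarter(e_if)(e_jg)(e^ie^jh),\\
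\{g,\{h,f\}\}&=\tfrac s2\{e_if,g\}\,e^ih-\quarter(e_if)(e_jg)(e^je^ih),\\
\{h,\{f,g\}\}&=-\tfrac s2(e_i\{f,g\})\,e^ih.
\end{align*}
The terms containing $s$ cancel by invariance, so $E_{M\circledast N}(f,g,h)=0$. The right-hand side also vanishes on such a triple.
\end{proof}

\section{$\g$-Quasi-Poisson groups and Lie $\g$-quasi-bialgebras}

\begin{defn}[\cite{SV}]
A \emph{$\g$-quasi-Poisson group} is a $\g$-quasi-Poisson space $H$ with a group structure whose product $H\circledast H\to H$ is a quasi-Poisson map. If $H$ is a manifold we speak of a \emph{$\g$-quasi-Poisson Lie group}.
\end{defn}

Evaluating this condition at $(1,1)$ gives $(ef)(1)=0$ for $e\in\g$, and then $\{f,g\}(1)=0$. Thus the unit $\text{point}\to H$ is quasi-Poisson as well.

\begin{defn}[\cite{SV}]
A \emph{Lie $\g$-quasi-bialgebra} is a Lie algebra $\h$, on which $\g$ acts by derivations, with a $\g$-invariant Lie cobracket $\delta:\h\to\bigwedge^2\h$ satisfying
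\begin{equation}\label{cocycle}
\delta([X,Y])=\on{ad}_X\delta(Y)-\on{ad}_Y\delta(X)-e_iX\wedge e^iY\qquad(X,Y\in\h).
\end{equation}
\end{defn}

The Hopf algebra $U\h$ is a group among the spaces of the second kind. Let $\Delta_0$ be its coproduct.

\begin{prop}\label{prop:Uh}
If $\h$ is a Lie $\g$-quasi-bialgebra then $H=U\h$ is a $\g$-quasi-Poisson group, whose bracket is the transpose of a map $\pi:U\h\to U\h\ot U\h$ extending $\delta$.
\end{prop}
\begin{proof}
Let $\lambda^2=0$ and deform the product of $U\h\ot U\h$ to
$$v\circ w=vw-\tfrac\lambda2\bigl(\rho_1(e_i)v\cdot\rho_2(e^i)w-\rho_2(e^i)v\cdot\rho_1(e_i)w\bigr).$$
This product is associative, since $(v,w)\mapsto Dv\cdot D'w$ is a Hochschild cocycle for any derivations $D,D'$. The commutator of $\Delta_0X+\lambda\delta(X)$ and $\Delta_0Y+\lambda\delta(Y)$ is $\Delta_0[X,Y]$ plus $\lambda$ times the right-hand side of \eqref{cocycle}. Hence $X\mapsto\Delta_0X+\lambda\delta(X)$ extends to an algebra morphism $\Delta_0+\lambda\pi$ on $U\h$. Let $\{\,,\}$ be the transpose of $\pi$. The $\lambda$-term of the morphism property says that the product $H\times H\to H$ intertwines $\{\,,\}$ with the operation \eqref{fusion}.

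Four axioms remain: skew-symmetry, invariance, the Leibniz rule, and $E=0$. Each asserts the vanishing of some $k$-linear operation $Z$ built from $\{\,,\}$. In each case the $Z$ of $H\circledast H$ is the sum of the $Z$'s of the two factors. For the first three axioms this holds because the mixed term of \eqref{fusion} is a bracket. Once they are established, it holds for the fourth by Proposition \ref{prop:fusion}. As the product of $H$ intertwines the $Z$'s, the map $z:U\h\to U\h^{\ot k}$ with transpose $Z$ satisfies
$$z(pq)=z(p)\,\Delta_0^{(k)}(q)+\Delta_0^{(k)}(p)\,z(q),$$
where $\Delta_0^{(k)}:U\h\to U\h^{\ot k}$ is the iterated coproduct. So it suffices that $z$ vanish on $\h$. There the four axioms say that $\delta$ is skew, that it is invariant, that its values are primitive in each factor, and that it satisfies the co-Jacobi identity (the $\phi$-term drops out because $\g$ kills $1\in U\h$).
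\end{proof}

\section{Chords from partial products}

Let $H$ be a $\g$-quasi-Poisson group of either kind, and let $A=\cO(H)$, with product $m$ and unit $\eta$. On the fusion power $H^{\circledast n}$, with points $(u_1,\dots,u_n)$, we use the partial products
$$x_k:=u_1u_2\cdots u_k$$
as coordinates. This change of coordinates is $\g$-equivariant. Define operators $r$ and $T$ on $A\ot A$ by
$$r(f\ot g)(x_1,x_2):=\{f(x_1),g(x_2)\}_{H\circledast H},\qquad T:=-(r_{12}+r_{21}).$$
As usual, $r_{pq}$ denotes $r$ acting on the $p$-th and $q$-th factors, in this order. Both $r$ and $T$ are $\g$-equivariant and are derivations in each argument, and $T_{12}=T_{21}$. For a Lie group they are differential operators on $H\times H$.

\begin{prop}\label{prop:rule}
On $H^{\circledast n}$ we have $\{f(x_k),g(x_l)\}=r(f\ot g)(x_k,x_l)$ whenever $k\le l$.
\end{prop}
\begin{proof}
The map $H^{\circledast n}\to H\circledast H$, $u\mapsto(u_1\cdots u_k,\,u_{k+1}\cdots u_l)$, is quasi-Poisson. Indeed, it is the product of two iterated multiplications (the second one is the unit if $k=l$) and of a map to a point.
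\end{proof}

By the Leibniz rule this determines the bracket of functions $F$, $G$ of several $x$'s. It is a sum of operators applied to $F\ot G$, one for each argument $p$ of $F$ and each argument $q$ of $G$. If these arguments are $x_k$ and $x_l$, the operator is $r_{pq}$ for $k\le l$, and $-r_{qp}$ for $k\ge l$.

Let $\iota:A\to A\ot A$ be the equivariant operator $(\iota f)(x,y)=f(x^{-1}y)$.

\begin{thm}\label{thm:T}
The operator $T$ has the following properties.
\begin{enumerate}
\item[(a)] $mT=0$.
\item[(b)] $[T_{12},T_{13}+T_{23}]=0$.
\item[(c)] $T$ commutes with the left translations $(y,z)\mapsto(wy,wz)$.
\item[(d)] $(T_{13}+T_{14}+T_{23}+T_{24})(\iota\ot\iota)=(\iota\ot\iota)\,t$.
\item[(e)] $T_{23}(\iota f\ot\iota g)(x,y,x,y)=\bigl(\{f,g\}+\half(e_if)(e^ig)\bigr)(x^{-1}y)$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Proposition \ref{prop:rule} with $n=1$ gives $mr(f\ot g)=\{f,g\}$, which is skew.

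(b) Let $W=f\ot g\ot h$. On $H^{\circledast3}$ we have
\begin{align*}
\{f(x_1),\{g(x_2),h(x_3)\}\}&=(r_{12}+r_{13})\,r_{23}W,\\
\{g(x_2),\{h(x_3),f(x_1)\}\}&=(r_{12}-r_{23})\,r_{13}W,\\
\{h(x_3),\{f(x_1),g(x_2)\}\}&=-(r_{13}+r_{23})\,r_{12}W.
\end{align*}
Since $H^{\circledast3}$ is quasi-Poisson, the sum is $\phi W$. Thus
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=\phi.$$
Add to this equation the one obtained by exchanging $1$ and $2$, or the one obtained by exchanging $2$ and $3$. As $\phi$ is skew, we get respectively
$$[T_{12},r_{13}+r_{23}]=0\qquad\text{and}\qquad[T_{23},r_{12}+r_{13}]=0.$$
After relabelling, the second identity reads $[T_{12},r_{31}+r_{32}]=0$. Its sum with the first is (b).

(c) On $H^{\circledast3}=H\circledast(H\circledast H)$ put $w=u_1$, $y=u_2$, $z=u_2u_3$. Then $x_2=wy$ and $x_3=wz$, so
$$r(f\ot g)(wy,wz)=\{f(wy),g(wz)\}.$$
Expand the right-hand side by \eqref{fusion}. The factor $H\circledast H$ contributes $r$ applied to $f(wy)g(wz)$ in the variables $y,z$. What remains is
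\begin{multline*}
\{f(wy),g(wz)\}_w-\half\,\rho_w(e_i)f(wy)\cdot\rho_z(e^i)g(wz)\\
+\half\,\rho_y(e^i)f(wy)\cdot\rho_w(e_i)g(wz),
\end{multline*}
where the subscripts indicate the variable acted upon. This remainder changes sign when $(f,y)$ is exchanged with $(g,z)$, so it cancels in $r_{12}+r_{21}$.

(d) On $H^{\circledast4}$ we have $\iota f(x_1,x_2)=f(u_2)$ and $\iota g(x_3,x_4)=g(u_4)$. Computing the bracket of these two functions by Proposition \ref{prop:rule} and by \eqref{fusion} gives
\begin{equation}\label{block}
(r_{13}+r_{14}+r_{23}+r_{24})(\iota f\ot\iota g)=-\half\,\iota(e_if)\ot\iota(e^ig).
\end{equation}
Now exchange the two copies of $A\ot A$ and add.

(e) On $H^{\circledast2}$, computing $\{f(u_2),g(u_2)\}$ in the same two ways gives
$$(r_{13}+r_{14}-r_{32}+r_{24})(\iota f\ot\iota g)(x_1,x_2,x_1,x_2)=\{f,g\}(x_1^{-1}x_2).$$
Subtract the value of \eqref{block} at $(x_1,x_2,x_1,x_2)$.
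\end{proof}

\begin{example}
Let $\g=0$ and let $H$ be the dual of a Lie algebra with structure constants $c_{ab}^d$, regarded as an additive group with its linear Poisson bracket. Then
$$r=c_{ab}^d\,x_d\,\frac{\partial}{\partial x_a}\frac{\partial}{\partial y_b},\qquad T=c_{ab}^d\,(y_d-x_d)\,\frac{\partial}{\partial x_a}\frac{\partial}{\partial y_b}.$$
\end{example}

\section{Quantization to braided Hopf algebras}

Let us recall Drinfeld's construction, in the categorical form due to Cartier. Fix a Drinfeld associator $\Phi$ over $K$. It satisfies $\Phi(x,0)=\Phi(0,y)=1$, and in particular has no linear terms.

\begin{thm}[\cite{D,C}, see also {\cite[Ch.~XX]{K}}]\label{thm:Drinfeld}
Suppose that a $K$-linear strict symmetric monoidal category, with symmetry $\sigma$, has natural endomorphisms $T_{X,Y}$ of $X\ot Y$ such that $\sigma T_{X,Y}=T_{Y,X}\sigma$ and $T_{X,Y\ot Z}=T_{X,Y}+T_{X,Z}$. Allow the morphisms to be formal power series in $\hbar$. Then the same tensor product, with the braiding and the associativity constraint
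$$\beta_{X,Y}=\sigma\circ\exp(\hbar T_{X,Y}/2),\qquad\gamma_{X,Y,Z}=\Phi(\hbar T_{X,Y},\hbar T_{Y,Z}),$$
defines a braided monoidal category.
\end{thm}

With the action of $t$ in place of $T$, these formulas define the category $U\g\text{-mod}_\hbar^\Phi$. They also define the category $\g\text{-man}_\hbar^\Phi$ of \cite{SV}. Its objects are $\g$-manifolds, and a morphism $M\to N$ is an equivariant series $F^*+\hbar F_1+\hbar^2F_2+\cdots$, where $F:M\to N$ is smooth and the $F_k$ are differential operators along $F$. Its constraints act on functions by the formulas above. A \emph{deformation quantization} \cite{EE} of a $\g$-quasi-Poisson manifold is an equivariant bidifferential product $f*g=fg+\hbar B_1(f,g)+\cdots$ with unit $1$, associative in $U\g\text{-mod}_\hbar^\Phi$, such that $B_1(f,g)-B_1(g,f)=\{f,g\}$.

We are ready for the theorem of \v Severa and Valach.

\begin{thm}[{\cite[\S8]{SV}}]\label{thm:main}
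The group structure of any $\g$-quasi-Poisson Lie group $H$ deforms to a Hopf algebra structure on $H$ in $\g\text{-}\mathrm{man}_\hbar^\Phi$, whose coproduct is a deformation quantization of $H$.

For any Lie $\g$-quasi-bialgebra $\h$, the Hopf algebra $U\h$ deforms to a Hopf algebra in $U\g\text{-}\mathrm{mod}_\hbar^\Phi$ with $(\Delta-\Delta^{op})(X)=\hbar\,\delta(X)+O(\hbar^2)$ for all $X\in\h$.
\end{thm}

We shall use the following standard facts (see e.g.\ \cite{M}). In a braided monoidal category the tensor product of two algebras is an algebra, with product $(m\ot m)(1\ot\beta\ot1)$. This makes the algebras a monoidal category. If $m\beta=m$ then $m$ is itself a morphism of algebras.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be a $\g$-quasi-Poisson group of either kind. We deform its function algebra $A$, and obtain the two statements at the end.

\smallskip\noindent\emph{Two braided structures.}
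Consider the linear symmetric monoidal category with objects $A^{\ot n}$, $n\ge0$, whose morphisms are the operators generated by permutations, $m$, $\eta$ and $T$. Let $T_{X,Y}$ be the sum of the $T_{pq}$ with $p$ a factor of $X$ and $q$ a factor of $Y$. Naturality of $T_{X,Y}$ can be checked on the generators. It is clear for permutations, it is the derivation property of $T$ for $m$ and $\eta$, and it is Theorem \ref{thm:T}(b) for $T$. Theorem \ref{thm:Drinfeld} thus gives a braided category $\cD$, all of whose morphisms are $\g$-equivariant. By (a), the iterated product annihilates every $T_{pq}$. Hence $(A,m,\eta)$ is an associative algebra in $\cD$ with $m\beta=m$. So every $A^{\ot n}$ is an algebra in $\cD$, and $m$ and $\eta$ are algebra morphisms.

Let $\cC$ be the category of the same tensor powers, with all equivariant series of operators as morphisms, and with the constraints given by $t$ and $\Phi$. We write $B$ for $A$ regarded as an object of $\cC$, and view $\iota$ as a map $B\to A\ot A$. By (d), $\iota^{\ot n}$ intertwines $t_{kl}$ with the operator $T_{X,Y}$ between the $k$-th and $l$-th copies of $A\ot A$. Therefore
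\begin{equation}\label{key}
\parbox{0.8\textwidth}{the maps $\iota^{\ot n}$ intertwine the constraints $\beta,\gamma$ of $\cC$ on the powers of $B$ with those of $\cD$ on the powers of $A\ot A$.}
\end{equation}
In view of this and of Mac Lane's coherence theorem, we omit the associativity constraints of both categories from the formulas.

\smallskip\noindent\emph{The structure maps.}
Call $F\in A^{\ot(n+1)}$ \emph{invariant} if $F(wx_0,\dots,wx_n)=F(x_0,\dots,x_n)$. Such an $F$ is determined by
$$(s_nF)(u_1,\dots,u_n):=F(1,u_1,u_1u_2,\dots,u_1\cdots u_n).$$
By (c), the morphisms of $\cD$ preserve invariance. Hence
$$\mu_n:=(1\ot m^{\ot(n-1)}\ot1)\,\iota^{\ot n}:B^{\ot n}\to A^{\ot(n+1)}\qquad(n\ge1)$$
has invariant values, and so has $\mu_0:=\eta$. Note that $\mu_1=\iota$, and that $\mu_n$ depends on $\hbar$ through the omitted constraints. As $s_n\mu_n=1+O(\hbar)$ is invertible, $\mu_n$ is injective, and every series of operators $P$ with invariant values factors through it:
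$$P=\mu_n\circ(s_n\mu_n)^{-1}s_nP.$$
We can therefore define morphisms $*,\Delta,\epsilon,S$ of $\cC$ by
\begin{equation}\label{def}
\begin{aligned}
\iota\circ{*}&=(m\ot m)(1\ot\beta\ot1)(\iota\ot\iota),&\qquad \iota S&=\beta\iota,\\
\mu_2\Delta&=(1\ot\eta\ot1)\,\iota,&\eta\epsilon&=m\iota.
\end{aligned}
\end{equation}
The unit of $B$ is the undeformed $\eta$, which satisfies $\iota\eta=\eta\ot\eta$.

\smallskip\noindent\emph{The axioms.}
The injective map $\iota$ carries the product and the unit of $B$ to those of the algebra $A\ot A$. By \eqref{key}, $B$ is thus an associative unital algebra in $\cC$. Again by \eqref{key}, $\iota\ot\iota$ carries the product of the algebra $B\ot B$ to that of $A^{\ot4}$. Since $m$ and $\eta$ are algebra morphisms in $\cD$, the maps $\mu_2$, $(1\ot\eta\ot1)\iota$ and $m\iota$ preserve products and units. As $\mu_2$ and $\eta$ are injective, $\Delta$ and $\epsilon$ are algebra morphisms.

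From $\mu_3=(1\ot1\ot m\ot1)(\mu_2\ot\iota)=(1\ot m\ot1\ot1)(\iota\ot\mu_2)$ we get
$$\mu_3(\Delta\ot1)=(1\ot\eta\ot1\ot1)\mu_2,\qquad\mu_3(1\ot\Delta)=(1\ot1\ot\eta\ot1)\mu_2.$$
Composed with $\Delta$, both become $(1\ot\eta\ot\eta\ot1)\iota$, so $\Delta$ is coassociative.

Associativity of $m$ and $m\iota=\eta\epsilon$ give
$$\iota(\epsilon\ot1)=(m\ot1)\mu_2,\qquad\iota(1\ot\epsilon)=(1\ot m)\mu_2.$$
Composed with $\Delta$, both become $\iota$, so $\epsilon$ is a counit.

The hexagon identities and the naturality of $\beta$ with respect to $m$ give
\begin{align*}
\iota\circ{*}\circ(S\ot1)&=(m\ot m)(1\ot\beta\ot1)(\beta\ot1\ot1)(\iota\ot\iota)\\
&=(1\ot m)(\beta\ot1)\mu_2,\\
\iota\circ{*}\circ(1\ot S)&=(m\ot m)(1\ot\beta\ot1)(1\ot1\ot\beta)(\iota\ot\iota)\\
&=(m\ot1)(1\ot\beta)\mu_2.
\end{align*}
Composed with $\Delta$, these become $\eta\ot m\iota$ and $m\iota\ot\eta$, and both are equal to $\iota\eta\epsilon$. So $S$ is an antipode; it is invertible because $\beta$ is. Thus $B$ is a Hopf algebra in $\cC$.

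\smallskip\noindent\emph{The classical limit.}
At $\hbar=0$, the formulas \eqref{def} give the pointwise product, $\Delta f(u,v)=f(uv)$, $\epsilon f=f(1)$ and $Sf(u)=f(u^{-1})$. Since $\Phi$ has no linear terms,
$$(f*g)(x^{-1}y)=\bigl(1+\tfrac\hbar2T_{23}\bigr)(\iota f\ot\iota g)(x,y,x,y)+O(\hbar^2),$$
and (e) turns this into
\begin{equation}\label{first}
f*g=fg+\tfrac\hbar2\{f,g\}+\tfrac\hbar4(e_if)(e^ig)+O(\hbar^2).
\end{equation}

Let $H$ be a Lie group. Each of $m$, $\eta$, $\iota$, $\beta$, $\gamma^{\pm1}$, $s_n$ and $(s_n\mu_n)^{-1}$ is a series of differential operators along a single smooth map, and hence so is each structure map of $B$. Reversing the arrows, we get a Hopf algebra in $\g\text{-man}_\hbar^\Phi$. Its coproduct is $*$, which is a deformation quantization by \eqref{first}.

Finally let $H=U\h$, as in Proposition \ref{prop:Uh}. Transposition reverses products, so we apply the construction to $\Psi=(\Phi^{\mathrm{rev}})^{-1}$, where $\mathrm{rev}$ reverses every word. Reversing all products in the pentagon and hexagon equations shows that $\Psi$ is again an associator. The structure maps of $B$ are then the transposes of those of a Hopf algebra structure on $U\h$ in $U\g\text{-mod}_\hbar^\Phi$, which deforms the standard one. By \eqref{first} its coproduct is $\Delta_0+\frac\hbar2\pi+\frac\hbar4\,t\Delta_0+O(\hbar^2)$. For $X\in\h$ we have $\pi(X)=\delta(X)$ and $t\Delta_0(X)=0$, so $(\Delta-\Delta^{op})(X)=\hbar\,\delta(X)+O(\hbar^2)$.
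\end{proof}

\begin{rem}
One can see where the double has gone. For a Lie group let $R_a$ be a basis of the right-invariant vector fields, and define vector fields $V^a$ by $\{f,g\}+\half(e_if)(e^ig)=(V^af)(R_ag)$. Then \eqref{fusion} gives $r=V^a\ot R_a-\half t$, and so
$$T=t-V^a\ot R_a-R_a\ot V^a.$$
This has the form of the Casimir element of $\h\oplus\g\oplus\h^*$. The proof never needs to know that these vector fields span a Lie algebra.
\end{rem}

\end{document}
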